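\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Rbar}{\overline{\mathcal{R}}}
\newcommand{\Rhat}{\widehat{\mathcal{R}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Nef}{\mathsf{N}}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{A short construction of the relative Fukaya category}
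\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perutz and Sheridan showed that, under a semipositivity assumption, the relative Fukaya category exists over a ring of power series with integer coefficients and is independent of auxiliary choices. We give a shorter proof. The intersections of a disc with the divisor are recorded as a point of a symmetric product, and a length--area estimate restricts in advance the ways in which the domain can degenerate. Forgetting part of the divisor then contracts no component of any domain. We also obtain invariance under deformation of the almost complex structure.
\end{abstract}

\maketitle

\section{Introduction}

We reprove the main result of Perutz and Sheridan \cite{PS}: the existence and invariance of the Fukaya category of a projective variety relative to a normal crossings divisor. As in their paper, the algebro-geometric statement is deduced from a symplectic one, which we give first.

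\subsection{The symplectic statement}

Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n$. Let $(W,\theta)$ be a Liouville domain of codimension zero in $X$, with $d\theta=\omega|_W$, and let $\kappa\in H^2(X,W;\R)$ be the class of $(\omega,\theta)$. Homology is taken modulo torsion.

\begin{defn}[\cite{PS}]
A finite family $V=\{V_q\}_{q\in Q}$ of closed codimension-two submanifolds of $X\setminus W$ is a \emph{system of divisors} if all their multiple intersections are transverse, their Poincar\'e duals span $H^2(X,W;\Q)$, and each of these dual classes occurs at least $n+1$ times in the family. A \emph{sub-system} is a subfamily which is again a system of divisors.
\end{defn}

We also write $V$ for the union of the $V_q$. Fix an $\omega$-compatible almost complex structure $J_0$ for which every $V_q$ is a complex submanifold. We make two assumptions.
\begin{itemize}
\item[] \textbf{(Convex collar)} On a neighbourhood of $\partial W$ in $X\setminus\mathring W$ there is a function $h\ge0$ without critical points, with $h^{-1}(0)=\partial W$, such that $-dh\circ J_0$ is a primitive of $\omega$ extending $\theta$ smoothly.
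\item[] \textbf{(Semipositive)} The class $c_1(TX)$ is the image of a non-negative combination of the classes $PD[V_q]$.
\end{itemize}

Let $\NE(V)\subset H_2(X,W)$ be the monoid of classes $\beta$ with $\beta\cdot V_q\ge0$ for all $q$. These intersection numbers embed it in $\N^Q$, and we write $|\beta|$ for their sum. Let $R(V)$ be the ring of formal sums $\sum_{\beta\in\NE(V)}n_\beta T^\beta$ with $n_\beta\in\Z$, and $\fm$ the ideal of sums without constant term. The monoid is finitely generated, so $R(V)$ is $\fm$-adically complete.

Our \emph{curved filtered} $A_\infty$ categories are $\Z/2$-graded. Their morphism spaces are free of finite rank and carry the $\fm$-adic filtration, and $\mu^0$ vanishes modulo $\fm$. Such a category is \emph{c-unital} if its associated graded category is cohomologically unital. A filtered functor is a \emph{curved filtered quasi-equivalence} if its associated graded functor is a quasi-equivalence. We write $\simeq$ for a zigzag of these. A \emph{brane} is a closed exact Lagrangian in $\mathring W$ with a Pin structure and an orientation, the latter providing the $\Z/2$-grading.

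\begin{thm}\label{thm:main}
Signed counts of perturbed pseudoholomorphic discs $u$ in $X$, weighted by $T^{[u]}$, define a c-unital curved filtered $R(V)$-linear $A_\infty$ category $\cF(V)=\cF(W\subset X,\omega,\theta,V,J_0)$ whose objects are the branes. It has the following properties.
\begin{enumerate}
\item[(i)] Its reduction modulo $\fm$ is strictly isomorphic to the exact Fukaya category of $(W,\theta)$.
\item[(ii)] Up to $\simeq$, it does not depend on the choices made in constructing it.
\item[(iii)] If $V'\subset V$ is a sub-system which also satisfies \textbf{\textup{(Semipositive)}}, then $\cF(V)\otimes_{R(V)}R(V')\simeq\cF(V')$.
\item[(iv)] Up to $\simeq$, it is unchanged when $(W,\omega,\theta,J_0,h)$ is smoothly deformed, with $V$ fixed, through data satisfying the assumptions above.
\end{enumerate}
\end{thm}

In \cite{PS} the class $\kappa$ is also required to lie in the interior of the cone spanned by the $PD[V_q]$, which we do not need. Part (iv) is proved there for fixed $J_0$, and the general case is left as an expectation; see also \cite{BH}.

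\subsection{The algebro-geometric statement}

Let $X$ be a smooth complex projective variety and $D=\bigcup_{p\in P}D_p$ a simple normal crossings divisor. Let $\Nef\subset\R^P$ be a rational polyhedral cone generated by effective semiample divisors supported on $D$. Assume that its interior contains an ample divisor, and that it contains a divisor homologous to $-K_X$ modulo torsion. The dual monoid in $\Z^P$ gives a ring $R(\Nef)$ as above.

\begin{thm}\label{thm:alg}
Theorem \ref{thm:main} applies to large sublevel sets of K\"ahler potentials on $X\setminus D$, with systems of divisors spanning $\Nef$. Up to $\simeq$, the resulting $R(\Nef)$-linear category $\cF(X,D,\Nef)$ depends only on $(X,D,\Nef)$. For two such cones $\Nef_0\subset\Nef_1$,
\[
\cF(X,D,\Nef_1)\otimes_{R(\Nef_1)}R(\Nef_0)\simeq\cF(X,D,\Nef_0).
\]
\end{thm}

\subsection{Why the proof is shorter}

We make three changes to the construction of \cite{PS}.

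First, we record $u^{-1}(V_q)$ as an effective divisor on the domain, and do not resolve collisions of its points. Domains therefore have no sphere components, and there are no cylindrical ends or symmetric group actions.

Second, a length--area estimate shows that each component of a limit of domains carries a class in $\NE(V)$, \emph{whatever the perturbation data are}. We therefore choose data only on such degenerations. None of their components becomes unstable when we pass to a sub-system, so data can be pulled back. This replaces the longest part of \cite{PS}, the apparatus of forgettable and unpuncturable points in its Section 7.

Third, to exclude a degenerate curve we retain only one simple sphere at each bubbling point, and only a first-order condition at each multiple intersection. We need neither moduli spaces of bubble trees nor higher tangency conditions.

\subsection{Relation to other work}

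Relative Fukaya categories were proposed by Seidel \cite{Se02}. Stabilization by divisors is due to Cieliebak and Mohnke \cite{CM}; see \cite{CW} for its use in Lagrangian Floer theory. The only earlier construction that we know in the present generality is \cite{PS}, on which \cite{Sh25} builds. From \cite{PS,Sh20} we keep systems of divisors, the treatment of a sphere inside the smallest stratum of $V$ containing it, and the uses of Moser's lemma and Bertini's theorem.

Divisors on the domain, and the identity \eqref{eq:div}, come from Pomerleano and Seidel \cite{PoS1,PoS2}, who use them for Floer cylinders relative to a smooth anticanonical divisor. The codimension count for spheres is that of Hofer and Salamon \cite{HS}. Comparing choices by doubling the objects is due to Seidel \cite{Se08}. Lemma \ref{lem:collar}(a) is a form of the integrated maximum principle \cite{AS}, and its part (b) is a classical length--area argument. It was observed in \cite{Sh16,PS} that the degenerations which obstruct forgetting do not occur in Gromov limits. What is new here is to establish this before any perturbation data have been chosen on them.

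\begin{rmk}
We use no result of \cite{PS}. Our perturbation data are organized differently from theirs, and the theorems concern the category built from ours; we do not write down a functor between the two models. The passage to bounding cochains in \cite[Section 2]{PS} is pure algebra, valid for any curved filtered category, and we do not revisit it.
\end{rmk}

\subsection{Outline}

Section \ref{sec:target} contains the estimates in the target, and Section \ref{sec:domains} introduces domains and perturbation data. Section \ref{sec:discs} proves compactness and transversality. The category is defined in Section \ref{sec:def}. Sections \ref{sec:indep} and \ref{sec:deform} complete the proof of Theorem \ref{thm:main}, and Section \ref{sec:alg} proves Theorem \ref{thm:alg}.

\section{Target geometry}\label{sec:target}

\subsection{Almost complex structures and curves}

Choose $\epsilon>0$ so that $U=h^{-1}[0,\epsilon]$ is a compact collar disjoint from $V$. Put $W^+=W\cup U$, and write $\theta$ also for its extension to $W^+$. Let $\cH$ be the space of smooth functions on $X$ supported in $W$.

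Let $\cJ=\cJ(V)$ be the space of $\omega$-tame almost complex structures which preserve each $TV_q$ and equal $J_0$ on $U$. The Cayley transform $J=J_0(1+Y)(1-Y)^{-1}$ identifies $\cJ$ with the set of $J_0$-antilinear endomorphisms $Y$ which preserve each $TV_q$, vanish on $U$, and have norm less than $1$. In this way we regard $\cJ$ as a convex set.

Let $S$ be a disc with boundary punctures. Given $J\colon S\to\cJ$ and $K\in\Omega^1(S,\cH)$, we consider maps $u\colon S\to X$ satisfying
\begin{equation}\label{eq:CR}
(du-X_K)^{0,1}=0,
\end{equation}
with boundary on branes, and converging to Hamiltonian chords at the punctures. Here $X_K$ is the Hamiltonian vector field of $K$. Where $u$ is outside $W$, the equation says that $du(z)$ is $J_z$-linear.

By a \emph{curve} we mean such a map, or a $J$-holomorphic sphere, or a $J$-holomorphic disc with boundary on a brane, where $J\in\cJ$. Chords stay in $\mathring W$, so each curve has a class $[u]\in H_2(X,W)$.

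\subsection{Positivity of intersection}

\begin{lem}\label{lem:pos}
Let $u$ be a curve.
\begin{enumerate}
\item[(a)] If $u$ is not contained in $V_q$, it meets $V_q$ in an effective divisor $u^*V_q$ of degree $[u]\cdot V_q$. At a multiple point of this divisor, $u$ is tangent to $V_q$.
\item[(b)] We have $[u]\in\NE(V)$. If $u$ is a sphere, then $c_1(u)\ge0$.
\item[(c)] A non-constant holomorphic sphere or disc has positive intersection number with some member of each sub-system of $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Near $V_q$, the graph of $u$ is holomorphic for the structure $j\oplus J_z$, and $S\times V_q$ is a complex hypersurface. So (a) is the usual positivity of intersections \cite[Proposition 7.1]{CM}.

The $n+1$ or more divisors with the same class as $V_q$ have empty intersection, so (a) applies to one of them. Together with \textbf{(Semipositive)} this gives (b).

In (c), exactness of the branes gives $\kappa([u])=\int u^*\omega>0$. Hence $[u]\neq0$, and the classes of a sub-system span $H^2(X,W;\Q)$.
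\end{proof}

\subsection{The collar estimate}

\begin{lem}\label{lem:collar}
There is a constant $C$, depending only on the collar, such that every solution $u\colon S\to X$ of \eqref{eq:CR} has the following properties.
\begin{enumerate}
\item[(a)] If $[u]=0$, then $u$ is contained in $W$.
\item[(b)] Let $[0,l]\times[0,1]$ be holomorphically embedded in $S$, with $[0,l]\times\{0,1\}$ in $\partial S$. If $l>C\kappa([u])$, then $u$ maps some segment $\{s\}\times[0,1]$ into $W^+$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a smooth function $\chi\colon X\to[0,1]$ which vanishes exactly on $W$, equals $1$ outside $W^+$, and has the form $f(h)$ on $U$, with $f'\ge0$. Put $C=\max f'$. The closed form
\[
\eta=\omega-d\big((1-\chi)\theta\big)
\]
vanishes on $W$ and represents $\kappa$. It equals $\omega$ outside $W^+$, and $\chi\omega+f'(h)\,dh\wedge\theta$ on $U$. On $U$ we have $(dh\wedge\theta)(\xi,J_0\xi)=dh(\xi)^2+dh(J_0\xi)^2$. Therefore, for all $J\in\cJ$ and $\xi\in TX$,
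\[
\eta(\xi,J\xi)\ \ge\ \chi\,\omega(\xi,J\xi)+C^{-1}d\chi(\xi)^2 .
\]
It follows that $u^*\eta\ge0$, and its integral is $\kappa([u])$.

If $[u]=0$, then $du=0$ wherever $\chi\circ u>0$. So $\chi\circ u$ is constant, and it vanishes on $\partial S$. This proves (a).

If every segment in (b) leaves $W^+$, then $\chi\circ u$ takes both values $0$ and $1$ on each of them. By the Cauchy--Schwarz inequality,
\[
l\ \le\ \int_0^l\!\!\int_0^1|\partial_t(\chi\circ u)|^2\,dt\,ds\ \le\ C\int_S u^*\eta\ =\ C\kappa([u]).\qedhere
\]
\end{proof}

\section{Domains and perturbation data}\label{sec:domains}

\subsection{Configurations}

Let $\HH$ be the closed upper half-plane, and $G$ the group of maps $z\mapsto az+b$ with $a>0$ and $b\in\R$. For $k\ge0$ and $\ell\in\N^Q$, a \emph{configuration} $r$ of type $(k,\ell)$ consists of real \emph{inputs} $x_1<\dots<x_k$ and effective divisors $\delta_q$ of degree $\ell_q$ on the interior of $\HH$. Points of the divisors may coincide. The associated surface is $S_r=\HH\setminus\{x_1,\dots,x_k\}$, with an output puncture at $\infty$.

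The type is \emph{stable} if $k+2|\ell|\ge2$. Symmetric products of a Riemann surface are complex manifolds, and $G$ acts freely and properly on stable configurations. The quotient $\cR_{k,\ell}$ is therefore a manifold of dimension $k-2+2|\ell|$. The absence of automorphisms is the reason why our counts will be integers.

A \emph{broken configuration} is a planar rooted tree with $k$ leaves, together with a stable configuration $r_\alpha$ modulo $G$ at each vertex $\alpha$. The inputs of $r_\alpha$ correspond to the incoming edges at $\alpha$, and the degrees add up to $\ell$. A sequence of configurations converges to $(r_\alpha)$ if, for each $\alpha$, it can be moved by elements of $G$ so that the points belonging to $\alpha$ converge to the divisors of $r_\alpha$, those belonging to the branch above an input converge to that input, and the others tend to $\infty$.

Broken configurations form a compact metrizable space $\Rhat_{k,\ell}\supset\cR_{k,\ell}$. It is the quotient of the Deligne--Mumford space of stable discs in which each tree of spheres is replaced by a multiple point, and the order of the points in each $\delta_q$ is forgotten.

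\begin{defn}
For $\beta\in\NE(V)\subset\N^Q$, let $\Rbar_{k,\beta}\subset\Rhat_{k,\beta}$ be the set of broken configurations in which the degree of every vertex lies in $\NE(V)$. Its \emph{boundary} is the complement of $\cR_{k,\beta}$.
\end{defn}

The subset $\Rbar_{k,\beta}$ is open, and in general it is not compact. We say that the types of the vertices of a boundary point \emph{precede} $(k,\beta)$. They have smaller values of $k+2|\beta|$.

\subsection{Floer data and perturbation data}

Fix a set of branes, with repetitions allowed. For each ordered pair $(L_0,L_1)$, a \emph{Floer datum} consists of paths $H_t\in\cH$ and $J_t\in\cJ$, $t\in[0,1]$, such that the chords from $L_0$ to $L_1$ are nondegenerate and the Floer strips in $W$ are regular. Once the chords are nondegenerate, regularity is achieved by an arbitrarily small change of $J_t$ inside $W$ \cite{FHS}.

Label the boundary intervals of $S_r$ by branes $L_0,\dots,L_k$, from left to right. The \emph{strip coordinates about} $a\in\R$ are defined by $z=a-e^{-\pi(s+it)}$. A \emph{perturbation datum} for $r$ consists of a \emph{centre} $c\in\R$, a map $J\colon S_r\to\cJ$, and a form $K\in\Omega^1(S_r,\cH)$, subject to two conditions.
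\begin{itemize}
\item[] \textbf{(Boundary)} $K(\xi)$ vanishes on $L_i$ when $\xi$ is tangent to the interval labelled $L_i$.
\item[] \textbf{(Ends)} Near each puncture, $(J,K)$ is the Floer datum $(J_t,H_t\,dt)$ of the adjacent labels. We use strip coordinates about $x_i$ at the input $x_i$, and about $c$ at the output.
\end{itemize}
The group $G$ only translates $s$, so it acts on perturbation data. A \emph{family} over $\cR_{k,\beta}$ is a smooth $G$-equivariant choice of data, for which \textbf{(Ends)} holds locally uniformly in $r$. We do not require the ends to avoid the divisors.

Two configurations $r_1,r_2$ with data can be glued at an input $x_i$ of $r_1$, if the labels match. Shrink $r_2$ by an element of $G$ sending its centre to $x_i$, and substitute it for $x_i$. If it has been shrunk enough, both data equal the Floer datum on a half-annulus about $x_i$, the \emph{neck}. We use the datum of $r_2$ inside the neck, the datum of $r_1$ outside it, and the centre of $r_1$.

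Gluing is associative, so it applies to any tree. Once families have been chosen for the types of the vertices, gluing of configurations has a smooth inverse near a broken configuration: collapse each cluster of points to its centre, starting with the innermost clusters.

\begin{defn}
A \emph{perturbation system} consists of Floer data, and a family over $\cR_{k,\beta}$ for each stable $(k,\beta)$ and each labelling, satisfying:
\begin{itemize}
\item[] \textbf{(Consistent)} Near every boundary point of $\Rbar_{k,\beta}$, the family is obtained by gluing the families for the vertices.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:extend}
If consistent families are given for all types preceding $(k,\beta)$, there is a family over $\cR_{k,\beta}$ consistent with them.
\end{lem}

\begin{proof}
Gluing prescribes the family near each boundary point. Two such prescriptions agree near any boundary point where both are defined, because gluing is associative and the given families are consistent. Since $\Rbar_{k,\beta}$ is metrizable, they patch, after shrinking, to a family near the whole boundary.

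Centres form an affine space, and the data with a given centre form a convex set. Local families exist: cut off the Floer data near the punctures. So a partition of unity extends first the centres and then $(J,K)$, without changing them on a smaller neighbourhood of the boundary.
\end{proof}

\subsection{Forgetting divisors}

Let $V'=\{V_q\}_{q\in Q'}$ be a sub-system, so that $\NE(V)\subset\NE(V')$ and $\cJ(V)\subset\cJ(V')$. We denote its spaces of domains by $\cR'$ and $\Rbar'$.

\begin{lem}\label{lem:forget}
Forgetting the $\delta_q$ with $q\notin Q'$ defines a continuous map $\Rbar_{k,\beta}\to\Rbar'_{k,\beta}$ which changes neither the tree nor the surfaces. A perturbation system for $V'$ with values in $\cJ(V)$ pulls back to one for $V$.
\end{lem}

\begin{proof}
A nonzero class in $\NE(V)$ has positive intersection number with some member of $V'$. Hence every vertex stays stable. When centres are pulled back, the forgetful map commutes with gluing.
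\end{proof}

\section{Holomorphic discs}\label{sec:discs}

\subsection{Solutions}

Fix a labelling $L_0,\dots,L_k$ and chords $\by=(y_0,\dots,y_k)$, where $y_0$ runs from $L_0$ to $L_k$, and $y_i$ from $L_{i-1}$ to $L_i$ for $i\geq 1$. It is convenient to allow spheres from the start.

\begin{defn}
For stable $(k,\beta)$, a \emph{solution of type $(k,\beta)$} consists of:
\begin{itemize}
\item a point $r\in\cR_{k,\beta}$;
\item a map $u\colon S_r\to X$ satisfying \eqref{eq:CR} for the datum at $r$, with the given boundary conditions and limits;
\item a finite set $Z$ of interior points of $S_r$ and, for each $z\in Z$, a non-constant stable $J_z$-holomorphic sphere $v_z$, possibly nodal, passing through $u(z)$.
\end{itemize}
We require that
\begin{equation}\label{eq:div}
\delta_q=u^*V_q+\sum_{z\in Z}(v_z\cdot V_q)\,z\qquad\text{for all }q\in Q.
\end{equation}
A solution of type $(1,0)$ is a non-constant Floer strip of class zero, modulo translation. The \emph{index} of a solution is
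\[
d=k-2+\ind D_u+2\sum_{z\in Z}c_1(v_z),
\]
where $D_u$ is the linearization of \eqref{eq:CR} on the fixed surface.
\end{defn}

Call a solution \emph{plain} if $Z=\emptyset$ and $\sum_q\delta_q$ has no multiple points. Near a plain solution, \eqref{eq:div} is equivalent to the conditions $u(z)\in V_q$ for $z\in\delta_q$, by Lemma \ref{lem:pos}(a). Together with \eqref{eq:CR}, these form a Fredholm problem of index $d$ in the variables $(r,u)$.

\begin{defn}\label{def:regular}
A solution is \emph{regular} if it is plain and the linearization of this problem is surjective. A perturbation system is \emph{regular} if all its solutions of index at most $1$ are regular.
\end{defn}

A regular system has no solutions of negative index. Solutions of type $(1,0)$ are always regular, by Lemma \ref{lem:collar}(a) and the choice of Floer data.

\subsection{Standard results}

We use two standard analytic results; see \cite[Sections 8, 9]{Se08} and \cite[Chapters 5, 10]{MS}.

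\begin{itemize}
\item[] \textbf{(Compactness)} Suppose that a sequence of domains converges to a possibly broken disc, and that the data converge on its components and equal the Floer data on the ends and necks. Then any sequence of solutions of \eqref{eq:CR} with bounded energy, possibly with stable spheres of bounded area attached, has a Gromov convergent subsequence. The limit consists of \emph{principal} maps on the components of the limiting domain, chains of Floer strips at the ends and necks, and trees of holomorphic spheres and discs. Homology classes add. In the absence of disc bubbles so do the indices $\ind D_u$, a sphere contributing $2c_1$.
\item[] \textbf{(Gluing)} Two regular solutions of index $0$, joined along a chord, are the limit of exactly one end of the space of solutions of index $1$. This end consists of regular solutions, and contains all plain solutions close enough to the pair.
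\end{itemize}
Only plain solutions occur in \textbf{(Gluing)}, so it is the usual theorem for discs with distinct interior marked points and incidence conditions.

\subsection{Compactness}

\begin{lem}\label{lem:apriori}
For any perturbation data, the domains of the solutions of type $(k,\beta)$ lie in a compact subset of $\Rbar_{k,\beta}$.
\end{lem}

\begin{proof}
Let the domains of a sequence of solutions converge to $(r_\alpha)\in\Rhat_{k,\beta}$. We must show that the degree of each $r_\alpha$ lies in $\NE(V)$.

Each interior edge of the tree gives a half-annulus in the domains, free of marked points, whose modulus tends to infinity. Spheres have positive area, so $\kappa([u])\le\kappa(\beta)$. By Lemma \ref{lem:collar}(b), each half-annulus eventually contains a semicircle which $u$ maps into $W^+$. Cut along these semicircles. The piece belonging to $\alpha$, together with its spheres, has a class in $H_2(X,W^+)=H_2(X,W)$. By \eqref{eq:div}, the intersection numbers of this class with the $V_q$ are the degrees of $r_\alpha$.
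\end{proof}

\begin{lem}\label{lem:compact}
Suppose that the data are consistent. Any sequence of solutions with the same type and chords has a subsequence converging to a tree of solutions. If the tree has $e$ interior edges and its vertices have indices $d_\alpha$, then the terms of the subsequence eventually have index
\begin{equation}\label{eq:index}
d=e+\sum_\alpha d_\alpha.
\end{equation}
If all vertices are plain, the terms are eventually plain.
\end{lem}

\begin{proof}
By Lemma \ref{lem:apriori}, we may assume that the domains converge in $\Rbar_{k,\beta}$. (For type $(1,0)$ the domain is a fixed strip.) By consistency the data converge too, and equal the Floer data on the ends and necks. The curvature term in the energy identity is therefore bounded. The other terms are $\kappa(\beta)$ and the actions of the chords, so \textbf{(Compactness)} applies.

Let $z$ be a point of a principal component or strip of the limit. Take a small disc or half-disc about $z$ which contains no other bubbling point, no other point of the limiting divisors, and no other intersection with $V$. We compute in two ways the intersection number of $V_q$ with the corresponding part of a late term of the sequence. By \eqref{eq:div}, it is the multiplicity of $z$ in the limit of $\delta_q$. By convergence, it is the local intersection number of the limit at $z$, plus the intersection numbers of the bubbles attached at $z$.

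By Lemma \ref{lem:pos} all these terms are non-negative, and a non-constant bubble contributes positively for some $q$. So bubbles occur only at points of the limiting divisors. These are interior points of principal components, so the bubbles are spheres. The same computation shows that \eqref{eq:div} holds on the principal components, and that the strips miss $V$ and hence have class zero. Thus the limit is a tree of solutions.

Equation \eqref{eq:index} follows from additivity and $\sum_\alpha(k_\alpha-2)=k-2-e$. Finally, spheres and multiple points both persist in limits, which gives the last claim.
\end{proof}

\begin{cor}\label{cor:limit}
Suppose that the sequence has index at most $1$, and that all solutions of index at most $1$ are regular for the types occurring in the limit. Then either the limit is a single regular solution, or $d=1$ and it is a pair of regular solutions of index $0$. In the second case the terms are eventually regular.
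\end{cor}

\begin{proof}
All the $d_\alpha$ are non-negative. Apply \eqref{eq:index} and \textbf{(Gluing)}.
\end{proof}

\subsection{Transversality}

Fix a compact neighbourhood $V^+$ of $V$, disjoint from $W^+$. In the next lemma $V'\subset V$ is a sub-system, which may be $V$ itself.

\begin{lem}\label{lem:transv}
Suppose that solutions of index at most $1$ are regular for all types preceding $(k,\beta)$. Consider a consistent family over $\cR_{k,\beta}$ which is pulled back from $\cR'_{k,\beta}$. Then an arbitrarily small perturbation, supported over a compact subset of $\cR'_{k,\beta}$, makes all solutions of type $(k,\beta)$ and index at most $1$ regular. The perturbation changes $J$ only on $V^+$.
\end{lem}

\begin{proof}
\emph{Step 1: the perturbations.} Before we perturb, the domains of the irregular solutions of index at most $1$ lie in a compact subset of $\cR_{k,\beta}$. Otherwise a sequence of them would converge to a boundary point, contradicting Corollary \ref{cor:limit}. Let $O\subset\cR'_{k,\beta}$ be a relatively compact open set containing the image of this compact set. We perturb only over $O$, so that nothing changes elsewhere.

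Choose an open subset $\Omega$ of the universal surface, lying over $O$ and having compact closure, such that each fibre $\Omega_r$, $r\in O$, meets $\partial S_r$ and contains the points of $\delta_q$ for all $q\in Q'$. By \eqref{eq:div} and Lemma \ref{lem:pos}(c), every solution over $O$ has $Z\subset\Omega_r$.

Consider variations of $(J,K)$ with compact support in $\Omega$, away from the boundaries of the surfaces, which change $J$ only on $V^+$. Let $p_1,p_2,\dots$ be a $C^\infty$-dense sequence of these. Let $\mathcal B$ be the Banach space of sums $\sum t_ip_i$ with $\sum|t_i|/\varepsilon_i<\infty$, where $\varepsilon_i\to0$ so quickly that the sums converge in $C^\infty$. We take our perturbation from a small ball in $\mathcal B$.

\emph{Step 2: the dimension count.} Let $z_1,\dots,z_m$ be the distinct points of the divisors of a solution. Fix their multiplicities in each $\delta_q$, and let them vary as distinct points. For $z\in Z$, choose a non-constant component of $v_z$ through $u(z)$, and let $w_z$ be the underlying simple sphere, with $w_z(0)=u(z)$. We regard $w_z$ as a sphere in $V_I=\bigcap_{q\in I}V_q$, where $I=\{q: w_z\subset V_q\}$ and $V_\emptyset=X$. By adjunction and Lemma \ref{lem:pos}(b),
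\[
c_1(TV_I)(w_z)=c_1(w_z)-\sum_{q\in I}w_z\cdot V_q\ \le\ c_1(w_z)\ \le\ c_1(v_z).
\]
So these pointed spheres, modulo reparametrization, have expected dimension at most $2n-4+2c_1(v_z)$.

Discard the rest of $v_z$. Keep the equations for $u$ and the $w_z$, and only the following conditions, in which $s+it$ is a holomorphic coordinate near $z_i$.
\begin{enumerate}
\item At a simple point $z_i\notin Z$, lying in $\delta_q$, keep $u(z_i)\in V_q$. This has codimension $2$.
\item At a multiple point $z_i\notin Z$, keep $u(z_i)\in V_q\cap V_{q'}$ if $z_i$ lies in two different divisors $\delta_q,\delta_{q'}$. If it lies only in $\delta_q$, keep $(u(z_i),\partial_su(z_i))\in TV_q$. Either condition has codimension $4$.
\item At $z_i\in Z$, keep $u(z_i)=w_{z_i}(0)$. This has codimension $2n$.
\end{enumerate}
Each $z_i$ moves with two parameters. Its net contribution to the expected dimension in the three cases is therefore $0$, $-2$, and at most $2c_1(v_{z_i})-2$. Thus the reduced problem has expected dimension at most $d-2b$, where $b$ is the number of points of the last two kinds. For $b=0$ it is the problem in Definition \ref{def:regular}. For $b>0$ and $d\le1$ its expected dimension is negative.

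There are countably many reduced problems. By the Sard--Smale theorem, it now suffices to show that each has surjective linearization when the variable in $\mathcal B$ is included. We work in $W^{2,p}$ with $p>2$, in local trivializations which fix the $z_i$. The image of the linearization is closed, so by density we may use any of the variations in Step 1.

\emph{Step 3: the spheres.} The points of $Z$ are distinct and lie in $\Omega_r$, so the structures $J_z$, $z\in Z$, can be varied independently. The sphere $w_z$ meets $V$, so it has an injective point whose image $x$ lies in the interior of $V^+$ and in no $V_q$ with $q\notin I$.

Let $\lambda$ be a one-form, and $\xi$ a vector field supported near $x$ and tangent to all the $V_q$. Then $\lambda\otimes\xi+(\lambda\circ J_z)\otimes J_z\xi$ is a tangent vector to $\cJ$. Since the $V_q$ are transverse, $\xi(x)$ can be any vector in $T_xV_I$. These variations therefore send a given nonzero vector of $T_xV_I$ to an arbitrary one. As in \cite[Proposition 3.2.1]{MS}, an element of the cokernel for $w_z$ must vanish near the injective point, and hence everywhere. So the linearized sphere equations are surjective.

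\emph{Step 4: the disc.} The sphere equations involve neither $u$ nor $K$. It remains to show that
\[
(\xi,\dot K)\ \longmapsto\ \Big(D_u\xi-X_{\dot K}^{0,1},\ \big(\xi(z_i),\nabla_s\xi(z_i)\big)_{i=1}^m\Big)
\]
is onto. Since $\Omega_r$ meets $\partial S_r$, it contains a nonempty open set $A$ of interior points which $u$ maps to $\mathring W$. At a point of $A$, the term $X_{\dot K}^{0,1}$ can take any value. So a solution of $D_u^*\zeta=0$ which annihilates all these terms vanishes on $A$, and unique continuation applies to it. This shows that the first component is onto.

Now let $(\zeta,(a_i,b_i))$ annihilate the image, where $\zeta$ is a functional on $W^{1,p}$. In the interior of $S_r$, away from the $z_i$, the distribution $\zeta$ satisfies $D_u^*\zeta=0$. So it is smooth there, and vanishes by the same argument. Near $z_i$ it is supported at $z_i$ and continuous on $W^{1,p}$, so it is evaluation at $z_i$ followed by a linear form $\zeta_i$. For $\xi$ supported near $z_i$ we obtain
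\[
\zeta_i\big(D_u\xi(z_i)\big)+a_i\big(\xi(z_i)\big)+b_i\big(\nabla_s\xi(z_i)\big)=0 .
\]
Taking $\xi(z_i)=\nabla_s\xi(z_i)=0$, with $\nabla_t\xi(z_i)$ arbitrary, gives $\zeta_i=0$. Hence $a_i=b_i=0$. Since the first component is onto, $\zeta=0$ as well.
\end{proof}

\begin{prop}\label{prop:exist}
\leavevmode
\begin{enumerate}
\item[(a)] Regular perturbation systems on disjoint subsets of a set of branes extend to a regular system on the whole set. In particular, regular systems exist.
\item[(b)] For a sub-system $V'\subset V$, there is a perturbation system for $V'$, with values in $\cJ(V)$, whose pullback is regular.
\item[(c)] Given $J_*\in\cJ$, there is a regular system whose almost complex structures are as $C^0$-close to $J_*$ as we wish, and equal $J_*$ outside $W\cup V^+$.
\end{enumerate}
\end{prop}

\begin{proof}
For (a), choose the missing Floer data. Then apply Lemmas \ref{lem:extend} and \ref{lem:transv}, with $V'=V$, by induction on $k+2|\beta|$. For a labelling drawn from one of the given subsets, keep the given family. This is consistent, because the labellings of its boundary strata are drawn from the same subset.

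For (b), run the induction on the spaces $\cR'_{k,\beta}$, with values in the convex set $\cJ(V)$. When $\beta\in\NE(V)$, apply Lemma \ref{lem:transv} to the pullback given by Lemma \ref{lem:forget}.

The conditions in (c) define a convex subset of $\cJ$, in which the Floer data can be chosen. Lemma \ref{lem:extend} only takes convex combinations, and Lemma \ref{lem:transv} only makes small changes on $V^+$.
\end{proof}

\section{The relative Fukaya category}\label{sec:def}

Choose a regular perturbation system, and let $\cM^d(\by,\beta)$ be the space of solutions of index $d$ with chords $\by$ and class $\beta$. By Corollary \ref{cor:limit}, $\cM^0(\by,\beta)$ is finite. By the same corollary and \textbf{(Gluing)}, $\cM^1(\by,\beta)$ is the interior of a compact one-manifold whose boundary consists of the pairs of solutions of index $0$ joined along a chord.

Each chord $y$ has a $\Z/2$-graded orientation line $o_y$. The divisors of our solutions have no multiple points, so near them the spaces of domains are the usual spaces of discs with interior marked points. Those points and the normal spaces of the $V_q$ have complex orientations, so the order of the points is irrelevant. The sign conventions of \cite[Section 12]{Se08} and \cite[Appendix B]{Sh20} therefore apply. They assign to each $u\in\cM^0(\by,\beta)$ an isomorphism $\sigma_u\colon o_{y_1}\otimes\dots\otimes o_{y_k}\to o_{y_0}$ of degree $2-k$, in such a way that the boundary orientations of the spaces $\cM^1$ give the signs of the $A_\infty$ equations.

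\begin{defn}
The category $\cF(V)$ has morphism spaces and operations
\[
hom(L_0,L_1)=\bigoplus_y o_y\otimes R(V),\qquad
\mu^k=\sum_{\by,\,\beta}\ \sum_{u\in\cM^0(\by,\beta)}T^\beta\,\sigma_u .
\]
\end{defn}

The coefficient of each $T^\beta$ is a finite sum. There are no solutions of type $(0,0)$, so $\mu^0$ vanishes modulo $\fm$. The curved $A_\infty$ equations say that the signed count of boundary points of each $\cM^1(\by,\beta)$ is zero.

Solutions with $\beta=0$ have empty divisors and no spheres, and lie in $W$ by Lemma \ref{lem:collar}(a). They are exactly the curves which define the exact Fukaya category $\cF(W)$ for our data. This proves Theorem \ref{thm:main}(i).

The category $\cF(W)$ is cohomologically unital. Moreover, branes related by a Hamiltonian isotopy in $\mathring W$ are isomorphic in $H^0\cF(W)$; this includes two copies of one brane with different data. See \cite[Sections 8--10]{Se08} and \cite[Section 4.2]{Sh20}.

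\begin{lem}\label{lem:criterion}
The category $\cF(V)$ is c-unital. If every object is Hamiltonian isotopic to an object of a given full subcategory, then the inclusion of that subcategory is a curved filtered quasi-equivalence. Both statements remain true after base change to $R(V')$, for a sub-system $V'$.
\end{lem}

\begin{proof}
Let $R$ be $R(V)$ or $R(V')$. The associated graded category is $\cF(W)\otimes\Gr R$, and $\Gr R$ is free over $\Z$. So its cohomology is $H^*\cF(W)\otimes\Gr R$, and the units and isomorphisms of $H^0\cF(W)$ persist.
\end{proof}

\section{Dependence on the perturbation data and the divisors}\label{sec:indep}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
A regular system for one collar $U$ is also a regular system for any thinner collar, and the function $h$ does not enter its definition. So we may assume that the two systems to be compared use the same $U$. Put them on two disjoint copies of the set of branes, and extend by Proposition \ref{prop:exist}(a). The resulting category contains both given categories as full subcategories, and Lemma \ref{lem:criterion} applies to both inclusions.
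\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Take a system for $V'$ as in Proposition \ref{prop:exist}(b). Its almost complex structures preserve all of $V$. Hence each of its solutions has class in $\NE(V)$, and lifts to a unique solution for $V$, the missing $\delta_q$ being defined by \eqref{eq:div}. The lift has the same index.

If this index is at most $1$, the lift is regular, so the original solution is plain. Each extra marked point $z$ adds two variables and two equations to the linearized problem. The data do not depend on $z$, and $du$ maps $T_zS_r$ complex-isomorphically to the normal space of $V_q$. So these variables and equations cancel, compatibly with orientations.

Thus the system for $V'$ is regular, and the two systems have the same signed counts. For these choices $\cF(V)\otimes_{R(V)}R(V')$ and $\cF(V')$ are equal. The general case follows from (ii) and Lemma \ref{lem:criterion}.
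\end{proof}

\section{Dependence on the symplectic data}\label{sec:deform}

Let $(W_t,\omega_t,\theta_t,J_t,h_t)_{t\in[0,1]}$ be a deformation as in Theorem \ref{thm:main}(iv). The submonoid $\NE(V)\subset\N^Q$ does not depend on $t$. Choose $a>0$ so that every $h_t^{-1}[0,3a]$ is a compact collar disjoint from $V$. Let $\cF_t$ be the category of $W_t$, with collar $U_t=h_t^{-1}[0,a]$. Let $\cF'_t$ be the category of the larger domain $W'_t=W_t\cup h_t^{-1}[0,2a]$, with collar $U'_t=h_t^{-1}[2a,3a]$.

\begin{lem}\label{lem:deform}
For each $\tau$, and all $t$ sufficiently close to $\tau$, we have $\cF_\tau\simeq\cF'_t$.
\end{lem}

\begin{proof}
Define Moser's vector fields by $\iota_{\xi_t}\omega_t=-\dot\theta_t$. Multiply them by a function which equals $1$ near $W_\tau$ and is supported in the interior of $W_\tau\cup U_\tau$. Let $\psi_t$ be the resulting flow, with $\psi_\tau=\mathrm{id}$. For $t$ near $\tau$, the form $\psi_t^*\theta_t-\theta_\tau$ is exact on $W_\tau$, and $\psi_t(W_\tau)\subset W'_t$. Moreover $\psi_t$ is the identity on $U'_t$ and near $V$. There is a $C^0$-neighbourhood of $J_\tau$ all of whose elements are carried to $\omega_t$-tame structures by $\psi_t$, for all $t$ near $\tau$.

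Multiply the Cayley transform of $J_t$, taken with respect to $J_\tau$, by a function which equals $1$ near $U'_\tau$ and vanishes on $U_\tau\cup V$. For $t$ near $\tau$ this gives a structure $J_*$ in that neighbourhood, which belongs to the space $\cJ$ for $W_\tau$ and equals $J_t$ on $U'_t$. Define $\cF_\tau$ by a system as in Proposition \ref{prop:exist}(c), with $V^+$ disjoint from $U'_t$.

Now push this system forward by $\psi_t$. The resulting almost complex structures are $\omega_t$-tame, preserve $V$, and equal $J_t$ on $U'_t$. The Hamiltonians are supported in $W_\tau$, where $\psi_t$ is symplectic, so their vector fields are pushed forward too. Hence composition with $\psi_t$ identifies solutions, and we obtain a regular system for $W'_t$ on the branes $\psi_t(L)$. Extending it by Proposition \ref{prop:exist}(a) makes $\cF_\tau$ a full subcategory of $\cF'_t$.

On the collar, the Liouville field of $\theta_\tau$ is the gradient of $h_\tau$. Its backward flow therefore carries $W'_\tau$ into $\mathring W_\tau$ in finite time. By continuity, for $t$ near $\tau$ the backward Liouville flow of $\theta_t$ carries $W'_t$ into $\psi_t(\mathring W_\tau)$. This flow moves a brane through exact Lagrangians, hence by a Hamiltonian isotopy. So Lemma \ref{lem:criterion} applies.
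\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iv)]
The case $t=\tau$ of Lemma \ref{lem:deform} gives $\cF_t\simeq\cF'_t$ for every $t$. The general case then shows that the equivalence class of $\cF_t$ is locally constant in $t$.
\end{proof}

\section{The algebro-geometric category}\label{sec:alg}

We now prove Theorem \ref{thm:alg}. The geometric choices are those of \cite[Section 3]{Sh20}, and $J_0$ is the complex structure of $X$.

\subsection{The Liouville domain}

Choose an ample $\kappa=\sum\kappa_pD_p$ in the interior of $\Nef$; then all $\kappa_p>0$. Choose a K\"ahler form $\omega$ in this class. By the $\partial\bar\partial$-lemma there is a function $h$ on $X\setminus D$ such that $\theta=-dh\circ J_0$ is a primitive of $\omega$, and such that $h+\frac1{2\pi}\sum\kappa_p\log|z_p|$ extends smoothly across $D$, for local equations $z_p$ of the $D_p$. The triples $(\kappa,\omega,h)$ form a convex set.

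The function $h$ is proper and bounded below. Near $D_p$ we have $z_p\,\partial h/\partial z_p=-\kappa_p/4\pi+O(|z_p|)$, so $h$ has no critical points near $D$, uniformly in compact families of triples. For $c$ above all critical values, $W=\{h\le c\}$ is a Liouville domain, and $h-c$ gives a convex collar. The complement $X\setminus D$ deformation retracts onto $W$, so $H_2(X,W)=\Z^P$.

Any two such choices are joined by deformations with smoothly varying collars: increase $c$, interpolate the triples linearly, and decrease $c$.

\subsection{The system of divisors}

Choose nonzero generators $E_1,\dots,E_s$ of $\Nef$ whose linear systems are basepoint-free. For each $i$, take $n+1$ general members of $|E_i|$ close to $E_i$. They avoid any prescribed compact subset of $X\setminus D$, and have the class of $E_i$ in $H^2(X,W)$. By Bertini's theorem they are smooth and mutually transverse. They can also be made transverse to the strata of finitely many previously chosen systems.

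Since $\Nef$ has nonempty interior, we obtain a system of divisors $V$ whose classes span the cone $\Nef$. So $R(V)=R(\Nef)$, and \textbf{(Semipositive)} holds because $\Nef$ contains an anticanonical class. We define $\cF(X,D,\Nef)=\cF(V)$.

\subsection{Independence of choices}

Given two systems $V_1,V_2$ spanning $\Nef$, choose a third, $V_3$, transverse to each of them. Theorem \ref{thm:main}(iii) gives
\[
\cF(V_1)\simeq\cF(V_1\cup V_3)\simeq\cF(V_3)\simeq\cF(V_2\cup V_3)\simeq\cF(V_2).
\]
Given a path of choices $(W_t,\omega_t,\theta_t)$, choose $V$ disjoint from all the $W_t$, and apply Theorem \ref{thm:main}(iv). Independence of the perturbation system is Theorem \ref{thm:main}(ii).

Finally, if $\Nef_0\subset\Nef_1$, take $\kappa$ in the interior of $\Nef_0$. Enlarge a system spanning $\Nef_0$ to one spanning $\Nef_1$, and apply Theorem \ref{thm:main}(iii). This completes the proof of Theorem \ref{thm:alg}. \qed

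\end{document}
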